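\documentclass[a4paper,USenglish]{lipics-v2019}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lev}[1]{\mathcal{L}_{\leq #1}}
\newcommand{\SC}{\mathrm{SC}}

\title{Planar $k$ Nearest Neighbors Queries under General Distance Functions via Planar Cuttings}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{$k$ Nearest Neighbors Queries via Planar Cuttings}
\authorrunning{Claude}
\Copyright{Claude}
\nolinenumbers
\hideLIPIcs

\begin{document}

\maketitle

\begin{abstract}
Liu proved that $k$ nearest neighbors queries in the plane, for general sites and distance functions whose Voronoi diagrams have linear size, can be answered in $O(\log n+k)$ time with $O(n\log\log n)$ space. The heart of his theorem is the existence of \emph{vertical shallow cuttings of linear size}, which he derived from three-dimensional vertical decompositions and a new random sampling technique.

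We give a short proof that needs neither. We project the low parts of the pairwise intersections of the distance surfaces, apply the classical \emph{planar} cutting lemma to the projections, and choose a ceiling above each trapezoid by averaging. The same argument constructs the cuttings in expected $O(n\log^3 n)$ time. This proves Liu's theorem as originally stated, with faster preprocessing. We do not match the $O(n\log n)$ preprocessing time of his later journal version.
\end{abstract}

\section{Introduction}\label{sec-ind}

The planar \emph{$k$ nearest neighbors} problem, which goes back to Shamos and Hoey~\cite{ShamosH75}, asks to preprocess $n$ \emph{sites} so that, given a point $q$ and an integer $k$, the $k$ sites closest to $q$ can be listed quickly. For Euclidean point sites, $O(n)$ space and $O(\log n+k)$ query time are attainable~\cite{AfshaniC09}.

Liu~\cite{Liu18} considered any sites and distance functions of constant description complexity for which every $r$ sites have a Voronoi diagram of size $O(r)$. Examples are disjoint segments or disks in an $L_p$ norm, and additively weighted points. He obtained $O(n\log\log n)$ space, $O(\log n+k)$ query time, and expected $O(n\log^3 n\,\lambda_{s+2}(\log n))$ preprocessing time, where $s$ is a constant and $\lambda_{s+2}$ is the near-linear Davenport--Schinzel function. The purpose of this paper is a simpler proof of that theorem.

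\subparagraph{Shallow Cuttings.}
Draw the distance to each site as a surface in $\R^3$, so that a query asks for the $k$ lowest surfaces above $q$. The \emph{level} of a point is the number of surfaces strictly below it. A vertical \emph{$k$-shallow-cutting} covers all points of level at most $k$ by non-overlapping prisms that extend downward to infinity and meet $O(k)$ surfaces each. A query then reduces to one planar point location and one selection. For planes, $O(n/k)$ prisms suffice, by work of Matou\v{s}ek~\cite{Matousek92} and Chan~\cite{Chan00}; we call this \emph{linear size}. Har-Peled et~al.~\cite{HarPeledKS16} reproved this by partitioning a single level with planar separators. Their proof is the closest to ours in spirit, but it depends on convex hulls and hence on the surfaces being planes.

\subparagraph{Generalization.}
For general surfaces, Agarwal et~al.~\cite{AgarwalES99} obtained $O(n/k)$ cells, but these are stacked on top of one another. Kaplan et~al.~\cite{KaplanMRSS17} obtained vertical cuttings of size $O(\frac nk\log^2 n)$ from a level of a random sample.

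Liu~\cite{Liu18} reached linear size as follows. He refines the shallow cells in the vertical decomposition of a sample, and takes the upper envelope of their top faces. To bound this envelope, he proves a factorial decay theorem for configurations with many conflicts in the sample but few in the input, and combines it with two high-probability bounds and nested applications of exponential decay. His algorithm runs on top of Kaplan et~al.'s incremental construction of shallow vertical decompositions.

\subparagraph{Other General Results.}
The journal version of Liu's paper~\cite{Liu22} lowers the expected preprocessing time to $O(n\log n)$. More recently, Liu~\cite{Liu26} used a shallow partition theorem to obtain optimal bounds for additively weighted Euclidean distances and convex metrics, and Agarwal et~al.~\cite{AgarwalKS26} built vertical shallow cuttings, with an $n^{\varepsilon}$ overhead, for certain distance functions in three dimensions.

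\subsection{Our Contributions}\label{sub-ind-contribution}

\subparagraph{Shallow Cutting.}
Our proof of linear size (Theorem~\ref{thm-cutting-size}) has three steps.
\begin{enumerate}
\item The points of level $O(k)$ that lie on two surfaces can be covered by $O(nk)$ arcs whose projections cross $O(nk^3)$ times.
\item Hence the planar cutting lemma gives $O(nk/k^2+nk^3/k^4)=O(n/k)$ trapezoids, each crossed by at most $k^2/5$ arcs.
\item At one point of a trapezoid, look at the $k$ surfaces ranked $4k+1,\dots,5k$. One of them carries fewer than $k$ of these arcs. Its level therefore changes by less than $k$ over the trapezoid, and it can serve as the ceiling.
\end{enumerate}
Since the trapezoids are chosen before their ceilings, the prisms never overlap, and there is no upper envelope to analyze.

\subparagraph{$k$ Nearest Neighbors.}
Restricting the ceilings to a random sample turns this proof into an algorithm with expected running time $O(n\log^3 n)$ (Theorem~\ref{thm-construction-time}). Liu's theorem follows (Theorem~\ref{thm-DS-static}). Apart from point location, we import only two results: the planar cutting lemma and semialgebraic range reporting. Neither concerns levels or envelopes, and no lemma of~\cite{Liu18,Liu22,KaplanMRSS17} is used.

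Several ingredients are borrowed. Charging a point to the next $\Theta(k)$ vertices on a curve is the scheme of Halperin and Sharir~\cite{HalperinS94}. Our count of crossings is modeled on Kaplan et~al.'s analysis of vertical decompositions~\cite{KaplanMRSS17}, and they also draw ceilings from a sample of rate $\Theta(\frac{\log n}{k})$. Building cuttings from coarse to fine follows Ramos~\cite{Ramos99} and Chan and Tsakalidis~\cite{ChanT16}. The passage from cuttings to the data structure is Liu's adaptation of Afshani and Chan~\cite{AfshaniC09}. What is new, to our knowledge, is the reduction to planar cuttings and the resulting algorithm.

\medskip
Section~\ref{sec-random-sampling} recalls two sampling lemmas, and Section~\ref{sec-shallow-cutting} proves that linear-size cuttings exist. The data structure is in Section~\ref{sec-DS}, the construction algorithm in Section~\ref{sec-algorithm}, and closing remarks in Section~\ref{sec-conclusion}.

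\section{Random Sampling}\label{sec-random-sampling}

Both lemmas of this section are classical. For the first, let $S$ be a set of $n$ objects and let $L\geq1$. Consider finitely many \emph{configurations}. Each has a \emph{defining set} of exactly $d=O(1)$ objects and, disjoint from it, a \emph{conflict set} of at most $L$ objects. A configuration \emph{survives} in $R\subseteq S$ if $R$ contains its defining set and avoids its conflict set.

\begin{lemma}[Clarkson and Shor~\cite{ClarksonS89}]\label{lem-CS}
If $O(|R|)$ configurations survive in every $R\subseteq S$, then there are $O(nL^{d-1})$ configurations.
\end{lemma}
\begin{proof}
Put each object into $R$ independently with probability $\rho=\frac1{2L}$. Each configuration survives with probability at least $\rho^d(1-\rho)^L\geq\rho^d/2$, and the expected number of survivors is $O(\rho n)$.
\end{proof}

A \emph{trapezoid} is a closed, possibly unbounded, planar region with nonempty interior that lies between two $x$-monotone curves over an interval of $x$-coordinates. An arc \emph{crosses} a trapezoid if it meets its interior. Arcs may be unbounded, may lack their endpoints, and may be single points.

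\begin{lemma}[planar cuttings; de~Berg and Schwarzkopf~\cite{deBergS95}]\label{lem-planar}
Consider $m$ $x$-monotone arcs of constant description complexity in the plane, any two meeting in $O(1)$ points, and let $X$ be the number of pairs that meet. For any $t>0$, one can divide the plane into an expected number of $O(1+m/t+X/t^2)$ trapezoids, each crossed by at most $t$ arcs. The trapezoids are bounded by pieces of the arcs and by vertical sides at $x$-coordinates of endpoints and intersection points. They can be computed, with the arcs crossing each, in expected $O(m\log m+X/t)$ time.
\end{lemma}

The lemma is usually quoted for segments, and its proof is the same for arcs. We recall it for $1\le t\le m$; otherwise take the full trapezoidal decomposition or the whole plane. Stop the randomized incremental construction of the trapezoidal decomposition after $r=\lceil m/t\rceil$ arcs. In expectation this takes $O(m\log m+X/t)$ time and leaves $O(r+Xr^2/m^2)$ trapezoids~\cite{ClarksonS89,Mulmuley94}. A trapezoid crossed by $\tau t$ arcs, $\tau>1$, is split by a $\frac1\tau$-net into $O(\tau^3)$ admissible ones in expected $O(\tau^4t)$ time. The expected sum of $\tau^4$ over all trapezoids is again $O(r+Xr^2/m^2)$~\cite{ChazelleF90,ClarksonS89}.

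\section{Shallow Cutting}\label{sec-shallow-cutting}

We fix the setting, describe the cutting, and then bound its size.

\subsection{Distance Functions and Branches}\label{sub-sc-distance}

Let $F$ be the set of the $n$ distance functions, identified with their graphs and called \emph{surfaces}. As in~\cite{Liu18}, they are continuous semialgebraic functions $\R^2\to\R$ of constant description complexity, and satisfy two assumptions.
\begin{itemize}
\item \emph{Linear envelopes.} The lower envelope of any $R\subseteq F$ has $O(|R|)$ faces, edges and vertices. (Its edges and vertices are formed by its points on two and on three surfaces of $R$, respectively.)
\item \emph{General position.} Two surfaces meet in curves, three in $O(1)$ points, and four not at all. The $xy$-projections of the intersection curves of two different pairs share $O(1)$ points.
\end{itemize}
Operations on $O(1)$ surfaces take constant time, and the $x$-direction is generic. We can thus partition each $f\cap g$ into $O(1)$ connected $x$-monotone curves, called \emph{branches}. A \emph{vertex} is a point on three surfaces; it lies on three branches.

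Throughout, ``below'' means strictly below, and $\Lev{L}$ is the set of points in $\R^3$ of level at most $L$. Let $a$ and $b$ be points on one branch. A surface that is below $b$ but not below $a$ meets the branch between them, so
\begin{equation}\label{eq-walk}
\mathrm{level}(b)\ \leq\ \mathrm{level}(a)+\big(\text{number of vertices in }[a,b)\big).
\end{equation}

\subsection{Design of Shallow Cutting}\label{sub-sc-design}

For an integer $k\geq1$, a \emph{$k$-shallow-cutting} is a division of the plane into trapezoids $\triangle$ of constant description complexity with disjoint interiors, each with a \emph{ceiling} $f\in F\cup\{\infty\}$, such that the \emph{prism} $\Diamond=\{(p,z)\mid p\in\triangle,\ z<f(p)\}$ satisfies:
\begin{enumerate}[label=(\alph*)]
\item $\Diamond$ contains every point over $\triangle$ of level at most $k$;
\item the \emph{conflict list} $F_\Diamond$, the set of surfaces meeting $\Diamond$, has size at most $6k$.
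\end{enumerate}
For $k=\lfloor n/r\rfloor$, this is a $\frac1r$-shallow-cutting in the sense of~\cite{Liu18}. The union of the prisms contains $\Lev{k}$ and is contained in $\Lev{6k}$. If $n\leq 6k$, we use the \emph{trivial} cutting, whose only prism is $\R^3$. So assume $n>6k$.

\subparagraph{Arcs.}
Fix semialgebraic sets $V\subseteq U\subseteq\R^3$ with
\begin{equation}\label{eq-UV}
\Lev{8k}\subseteq V\subseteq\Lev{48k}\qquad\text{and}\qquad\Lev{64k}\subseteq U\subseteq\Lev{384k}.
\end{equation}
In this section one may take $V=\Lev{8k}$ and $U=\Lev{64k}$; the slack is for Section~\ref{sec-algorithm}. Intersect each branch with $U$, and keep the connected components that meet $V$. We call them \emph{arcs} and denote their set by $\Gamma$. Every point of $f\cap g$ of level at most $8k$ lies on an arc of $f\cap g$. We say that an arc crosses a trapezoid if its projection does.

\subparagraph{Ceilings.}
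Given a trapezoid $\triangle$, pick a point $q$ in its interior and order $F$ by value at $q$, breaking ties by index. The $k$ surfaces in positions $4k+1,\dots,5k$ are the \emph{candidates} of $\triangle$. The \emph{load} of a surface is the number of arcs on it that cross $\triangle$.

\begin{lemma}\label{lem-ceiling}
Let $f$ be a candidate of $\triangle$ with load less than $k$. Then the prism $\Diamond$ over $\triangle$ with ceiling $f$ satisfies (a) and (b). Moreover $F_\Diamond\subseteq B\cup G$, where $B$ is the set of surfaces preceding $f$ at $q$, and $G$ is the set of surfaces $g$ such that an arc of $f\cap g$ crosses $\triangle$.
\end{lemma}
\begin{proof}
We have $4k\leq|B|<5k$ and $|G|<k$. We claim that no surface outside $G\cup\{f\}$ meets $f$ over the interior of $\triangle$. Otherwise, walk in the interior from $q$ to such a meeting, and stop at the first point $p$ where $h(p)=f(p)$ for some $h\notin G\cup\{f\}$. A surface outside $G$ that is below $f$ at $p$ has been below $f$ during the whole walk, so it belongs to $B$. The level of $(p,f(p))$ is thus at most $|B|+|G|<6k$. Hence this point lies on an arc of $f\cap h$, and $h\in G$, a contradiction.

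By the claim, over the interior of $\triangle$ the surfaces of $B\setminus G$ stay below $f$, and the surfaces outside $B\cup G\cup\{f\}$ stay above $f$. By continuity the latter miss $\Diamond$, so $F_\Diamond\subseteq B\cup G$ and (b) holds. Also $|B\setminus G|\geq3k+1$, and at most two of these surfaces can touch $f$ at any one point over the boundary of $\triangle$. So the ceiling has level at least $3k-1>k$ everywhere, which gives (a).
\end{proof}

\subsection{Structure Complexity}\label{sub-sc-size}

\begin{lemma}\label{lem-count}
There are $O(nk)$ arcs, and $O(nk^3)$ pairs of arcs whose projections meet. In only $O(nk^2)$ of these pairs do the two arcs have a defining surface in common. The constants do not depend on the choice of $U$ and $V$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem-CS} with $d=3$ to the vertices in $\Lev{384k}$, each in conflict with the surfaces below it. A survivor is a vertex of the lower envelope of $R$, so there are $O(nk^2)$ such vertices. Apply it with $d=2$ to the pairs $\{f,g\}$ for which $f\cap g$ has a point in $\Lev{384k}$, fixing one such point to define the conflicts. The point of a survivor lies on an edge or vertex of the envelope, so there are $O(nk)$ such pairs.

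\emph{Arcs.} By the second count, $O(nk)$ branches carry an arc. Consider an arc that is not the rightmost one on its branch. It has a point $a\in V$, of level at most $48k$. Between it and the next arc there is a point $b\notin U$, of level more than $64k$. By~(\ref{eq-walk}), $[a,b)$ contains at least $16k$ vertices, and the first $16k$ of them have level at most $64k$. Charge the arc to these vertices. A vertex is charged at most once on each of its three branches, so there are $O(nk^2)/(16k)=O(nk)$ such arcs.

\emph{Pairs.} Cut the arcs into pieces containing at most $k$ vertices each. This gives $O(nk)+O(nk^2)/k=O(nk)$ pieces. Fix a piece $\pi$ and a point $a\in\pi$. A surface that passes through or below some point of $\pi$ contains $\pi$, or is below $a$, or passes through a vertex on $\pi$. There are $O(k)$ such surfaces.

Where the projections of two arcs meet, charge the piece that is higher there (either one in a tie). If $\pi$ is charged, both surfaces of the other arc are among the $O(k)$ just found. Arcs of the same pair of surfaces have disjoint projections, so each of these $O(k^2)$ pairs of surfaces causes $O(1)$ charges to $\pi$. The total is $O(nk^3)$.

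Finally, if the projections of an arc of $f\cap g$ and an arc of $f\cap h$ meet, then the arcs themselves meet at a vertex in $\Lev{384k}$. Each such vertex lies on at most three arcs.
\end{proof}

\begin{theorem}\label{thm-cutting-size}
For every $1\leq k\leq n$, there is a $k$-shallow-cutting of $F$ with $O(n/k)$ prisms.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem-planar} to the projected arcs with $t=k^2/5$. By Lemma~\ref{lem-count}, it yields $O(nk/k^2+nk^3/k^4)=O(n/k)$ trapezoids. Each arc lies on two surfaces, so the loads of the $k$ candidates of a trapezoid sum to at most $2t<k^2$. Some candidate has load less than $k$, and Lemma~\ref{lem-ceiling} applies.
\end{proof}

\begin{remark}
The constant in (b) is not essential. For an integer $1\leq u\leq k$, take the candidates in positions $k+u+3,\dots,k+2u+2$, set $t=u^2/5$, and choose a candidate of load less than $u$. The same proof gives conflict lists of size at most $k+3u$ with $O(nk^3/u^4)$ prisms. In particular, $u=\lfloor k/3\rfloor$ for $k\geq3$ recovers the list size $2k$ of~\cite{Liu18}.
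\end{remark}

\section{Data Structure}\label{sec-DS}

A surface is specified by a point in a parameter space of constant dimension. The surfaces below a given point of $\R^3$ form a semialgebraic range of constant complexity in that space. The range searching theorem of Agarwal and Matou\v{s}ek therefore gives the following.

\begin{lemma}[\cite{AgarwalM94}]\label{lem-range}
There is a constant $0<\delta<1$ such that any $N$ surfaces of $F$ can be stored in $O(N)$ space, in $O(N\log N)$ time, so that the $j$ surfaces below a query point can be reported in $O(N^{1-\delta}+j)$ time.
\end{lemma}

\begin{theorem}\label{thm-DS-static}
For $n$ sites whose distance functions are as in Section~\ref{sub-sc-distance}, $k$ nearest neighbors queries can be answered in $O(\log n+k)$ time with $O(n\log\log n)$ space, after expected $O(n\log^3n)$ preprocessing time.
\end{theorem}
\begin{proof}
For $\kappa=1,8,64,\dots$, let $\SC_\kappa$ be the $\kappa$-shallow-cutting computed in Theorem~\ref{thm-construction-time} below. For each nontrivial one, store its $O(n/\kappa)$ trapezoids and their ceilings in a linear-space point location structure~\cite{SarnakT86}. This takes $O(n)$ space in total.

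Call the numbers $8^{\lceil(1+\delta)^i\rceil}$, $i=0,1,\dots$, \emph{special}, stopping at the first one that is at least $n$. There are $O(\log\log n)$ of them. Keep the conflict lists of $\SC_K$ only for special $K$, each in the structure of Lemma~\ref{lem-range}. This costs $O(n)$ space and $O(n\log n)$ time for each special $K$.

Given a query $(q,k)$, let $\kappa$ be the least power of $8$ with $\kappa\geq k$. If $n\leq6\kappa$, select the answer directly from $F$ in $O(n)=O(k)$ time. Otherwise let $K$ be the least special number with $K\geq\kappa$. Then $K\leq8\kappa^{1+\delta}$, so $K^{1-\delta}=O(k)$.

Locate $q$ in $\SC_\kappa$ to find the point $w$ of the ceiling over $q$, and in $\SC_K$ to find a prism $\Diamond$ over $q$. Report the surfaces of $F_\Diamond$ below $w$. By (a) for both cuttings, they include the $k$ lowest surfaces at $q$. By (b) for $\SC_\kappa$, there are at most $6\kappa$ of them. Linear-time selection finishes the query, in total time $O(\log n+K^{1-\delta}+\kappa)=O(\log n+k)$.
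\end{proof}

\section{Construction Algorithm}\label{sec-algorithm}

We build $\SC_k$ with its conflict lists, given $\SC_{8k}$ and $\SC_{64k}$ with theirs, starting from trivial cuttings. Let $V$ and $U$ be the unions of the prisms of $\SC_{8k}$ and of $\SC_{64k}$. They satisfy~(\ref{eq-UV}), and so define a set $\Gamma$ of arcs. This set is too large to list, but we only need the arcs on the surfaces that we allow as ceilings.

\subsection{Build $\SC_k$ from $\SC_{8k}$ and $\SC_{64k}$}\label{sub-al-build}

Let $c$ and $c'$ be large constants. Put each surface into a set $R$ independently with probability $\rho=\min\{1,\frac{c\ln n}{k}\}$, so that $1\leq\rho k=O(\log n)$. Let $\Gamma_R$ be the set of arcs of the curves $f\cap g$ with $f\in R$ and $g\in F$. A \emph{trial} consists of drawing $R$ and three steps.
\begin{enumerate}
\item \emph{Find $\Gamma_R$.} For each prism $\Diamond$ of the two given cuttings, each $f\in R\cap F_\Diamond$, and each other $g\in F_\Diamond$, intersect the branches of $f\cap g$ with $\Diamond$, obtaining $O(1)$ intervals. Nothing is missed, because $f\cap g$ can meet $\Diamond$ only if $f,g\in F_\Diamond$. Sort the intervals by branch and by $x$-coordinate. In one scan, merge those from $\SC_{64k}$ into connected components, and keep the components that contain an interval from $\SC_{8k}$.
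\item \emph{Cut the plane.} Apply Lemma~\ref{lem-planar} to the projections of $\Gamma_R$ with $t=\rho k^2/5$. The trial fails if there are more than $c'n/k$ trapezoids.
\item \emph{Choose ceilings.} For each trapezoid $\triangle$, locate its point $q$ in $\SC_{8k}$. By (a), the conflict list found there contains the first $5k$ surfaces at $q$, so selection gives the candidates. Scan the arcs of $\Gamma_R$ crossing $\triangle$ to obtain the loads of the candidates in $R$. Choose one of these with load less than $k$ as the ceiling; the trial fails if there is none. Obtain $F_\Diamond$ by testing the surfaces of $B\cup G$ from Lemma~\ref{lem-ceiling} against the prism.
\end{enumerate}
We repeat until a trial succeeds. Since $\Gamma_R$ contains every arc on a surface of $R$, the loads in Step~3 are exact. By Lemma~\ref{lem-ceiling}, a successful trial always returns a correct cutting.

The description complexity does not grow from one cutting to the next. Each side of a trapezoid has the $x$-coordinate of an end of a branch, of a common point of two projected branches, or of a side in a coarser cutting. By induction, it is always of one of the first two kinds.

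\subsection{Time Analysis}\label{sub-al-time}

\begin{theorem}\label{thm-construction-time}
For any $k_0\geq1$, $k$-shallow-cuttings with $O(1+n/k)$ prisms for all $k=k_0,8k_0,64k_0,\dots$ can be computed, with their conflict lists, in expected $O(n\log^3n)$ total time.
\end{theorem}
\begin{proof}
Only $O(\log n)$ of the cuttings are nontrivial. It suffices to show that a trial succeeds with probability at least $1/2$ and takes expected $O(n\log^2n)$ time.

\emph{Success.} The set $\Gamma$ is fixed before $R$ is drawn. An arc belongs to $\Gamma_R$ with probability at most $2\rho$. Two arcs with four distinct defining surfaces both belong to it with probability at most $4\rho^2$. By Lemma~\ref{lem-count} and $\rho k\geq1$, the parameters in Step~2 satisfy
\[
E[m]=O(\rho nk),\qquad E[X]=O(\rho^2nk^3+\rho nk^2)=O(\rho^2nk^3).
\]
With $t=\rho k^2/5$, the expected number of trapezoids is $O(n/k)$. The constant here does not depend on the sizes of the two given cuttings, and hence not on $c'$. By Markov's inequality, we can fix $c'$ once for all $k$ so that Step~2 fails with probability at most $1/4$.

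The order of $F$ at a point is constant on each face, edge and vertex of the arrangement of the $O(n^2)$ projected branches. So only $O(n^4)$ sets can occur as the set of candidates. If $\rho<1$, Chernoff's bound shows that a fixed set of $k$ surfaces has fewer than $\rho k/2$ members in $R$ with probability at most $e^{-\rho k/8}=n^{-c/8}$; if $\rho=1$, this cannot happen. Thus for large $c$, with probability at least $3/4$, every trapezoid has at least $\rho k/2$ candidates in $R$. Their loads sum to at most $2t<\frac{\rho k}{2}\cdot k$, so one has load less than $k$, and Step~3 does not fail.

\emph{Time.} The given cuttings have $O(n/k)$ prisms, with lists of size $O(k)$. Step~1 therefore sorts an expected number of $O(\frac nk\cdot\rho k\cdot k)=O(n\log n)$ intervals, in expected $O(n\log^2n)$ time. Step~2 takes expected time $O(E[m]\log n+E[X]/t)=O(\rho nk\log n)=O(n\log^2n)$. Step~3 spends $O(n\log n)$ time preparing $\SC_{8k}$ for point location, and $O(\log n+k+t)=O(k\log n)$ time on each of $O(n/k)$ trapezoids.
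\end{proof}

\section{Concluding Remarks}\label{sec-conclusion}

Linear-size vertical shallow cuttings for general distance functions follow from the planar cutting lemma, one counting lemma, and averaging. They have the same form as Liu's, so they can replace his wherever those are used as a black box, as in the dynamic data structure of~\cite{KaplanMRSS17,Liu18}.

Our preprocessing time is at least a logarithmic factor below that of~\cite{Liu18}, but a factor of $\log^2n$ above that of~\cite{Liu22}. One of these logarithms comes from sampling $\Theta(\log n)$ candidates per trapezoid. The other comes from sorting the intervals and computing each planar cutting from scratch. We leave open whether both can be removed without giving up the simplicity of the construction.

\end{document}
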